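\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{pr}{Proposition}[section]
\newcommand{\R}{{\mathbb R}}
\newcommand{\Sp}{{\mathbb S}^1}
\newcommand{\V}{{\mathbb V}}
\newcommand{\vo}{\mathring{\mathbb V}}
\newcommand{\Op}{{\rm Op}^{\rm w}}
\newcommand{\Av}{{\rm Av}_q}
\newcommand{\tr}{{\rm Tr}\,}
\newcommand{\one}{{\bf 1}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cS}{{\mathcal S}_1}
\newcommand{\jp}[1]{\langle #1\rangle}

\begin{document}
\begin{center}
{\Large\bf The Trace Formula for the Perturbed Landau Hamiltonian:
All Decay Rates and a Sharp Remainder}

\medskip
Claude. Autonomous unpublished manuscript
\end{center}

\noindent
{\bf Abstract.} {\small We study the high--energy eigenvalue clusters of the Landau Hamiltonian with an electric potential $V=O(|x|^{-\rho})$. First, we prove that the trace formula of Lungenstrass and Raikov, known for smooth $V$ and $\rho\in(0,1)$, holds for every $\rho>0$ with no regularity assumption. It follows from an averaging principle which is uniform in the spectral scale. Next, for smooth $V$ we show that the error in this principle tends to zero even when the trace is not normalized. For $\rho\in(0,1)$ the known error $o(\lambda_q)$ at the Landau level $\lambda_q$ becomes $O(\lambda_q^{-\rho/2})$, and this order is optimal. Finally, we deduce the asymptotics of the individual eigenvalues, the second term of the trace formula, and a description of the clusters in the border--line case $\rho=1$.}

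\section{Introduction}
Fix $B>0$, and let
$$
H_0:=(-i\nabla-A)^2,\qquad A(x):=\tfrac B2(-x_2,x_1),
$$
be the Landau Hamiltonian in $L^2(\R^2)$. Its spectrum is the set of Landau levels $\lambda_q:=B(2q+1)$, $q=0,1,\ldots$, and the corresponding eigenprojections $P_q$ have infinite rank. We consider $H:=H_0+V$, where $V$ is a real Borel function such that
\begin{equation}\label{decay}
|V(x)|\le C\jp{x}^{-\rho},\qquad \jp{x}:=(1+|x|^2)^{1/2},
\end{equation}
for some $\rho>0$. Such a perturbation is relatively compact, and it produces a cluster of discrete eigenvalues around each $\lambda_q$. The accumulation of eigenvalues in a fixed cluster was studied in \cite{r}. We are concerned with the limit $q\to\infty$.

For $V\in C_0^\infty(\R^2)$, Korotyaev and Pushnitski \cite{kp} obtained asymptotic expansions of the moments of the clusters. For continuous $V$ and $\rho>1$, Pushnitski, Raikov and Villegas-Blas \cite{prv} expressed the limiting density at the scale $\lambda_q^{-1/2}$ through the Radon transform of $V$. A related limit in which $B$ grows with $q$ is treated in \cite{hpuv}, and the width of the clusters for $L^p$ potentials in \cite{cu}.

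The closest work to ours is that of Lungenstrass and Raikov \cite{lr}. Write $V\in\cS^{-\rho}$ if $V$ is smooth and $|\partial^\alpha V(x)|\le C_\alpha\jp{x}^{-\rho-|\alpha|}$ for all $\alpha$. They assume that
\begin{equation}\label{hom}
V\in\cS^{-\rho},\qquad |V(x)-\V(x)|\le C|x|^{-\rho-\varepsilon}\quad\text{for }|x|>1,
\end{equation}
where $\varepsilon>0$ and $\V\in C^\infty(\R^2\setminus\{0\})$ is homogeneous of order $-\rho$. For $\rho\in(0,1)$ and $\varphi\in C_0^\infty(\R\setminus\{0\})$ they prove that
\begin{equation}\label{LR}
\lim_{q\to\infty}\lambda_q^{-1}\tr\varphi(\lambda_q^{\rho/2}(H-\lambda_q))
=\frac1{2\pi B}\int_{\R^2}\varphi(B^\rho\vo(x))\,dx,
\end{equation}
where $\vo(x):=\frac1{2\pi}\int_{\Sp}\V(x-\omega)\,d\omega$ is the mean--value transform of $\V$. Their theorem has no remainder estimate, and they leave the case $\rho=1$ open.

Here we extend \eqref{LR} to all $\rho>0$ and to measurable $V$. For $V\in\cS^{-\rho}$ we compute the trace itself up to an error of the order of the width of the cluster. This is accurate enough to locate single eigenvalues and to treat the case $\rho=1$.

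The results are stated and discussed in Section \ref{s2}. Section \ref{s3} collects the estimates of pseudodifferential and Berezin--Toeplitz operators that we need. Smooth potentials are treated in Section \ref{s4}, measurable ones in Section \ref{s5}, and the applications in Section \ref{s6}.

\section{Main results}\label{s2}
A classical orbit of energy $\lambda_q$ is a circle of radius $R_q:=\lambda_q^{1/2}/B$. The average of $V$ over the orbit with centre $c\in\R^2$ is
$$
a_q(c)=\Av(V)(c):=\frac1{2\pi}\int_{\Sp}V(c+R_q\omega)\,d\omega .
$$
For $\varphi\in C_0^\infty(\R\setminus\{0\})$ and small $t>0$ define the error of the averaging principle,
$$
\cE_q(\varphi,t):=\tr\varphi\Big(\frac{H-\lambda_q}t\Big)-\frac B{2\pi}\int_{\R^2}\varphi\Big(\frac{a_q(c)}t\Big)dc .
$$
The natural size of each of these two terms is
$$
\cN_q(t):=\begin{cases}t^{-2/\rho}&\text{if }0<t\le\lambda_q^{-\rho/2},\\
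\lambda_q^{1/2}(\lambda_q^{1/2}t)^{-1/(\rho-1)}&\text{if }\rho>1\text{ and }\lambda_q^{-\rho/2}<t\le\lambda_q^{-1/2}.\end{cases}
$$
Put $\rho_*:=\min\{\rho,1\}$.

\begin{theorem}\label{th1}
Let $V$ satisfy \eqref{decay} with some $\rho>0$, and let $\varphi\in C_0^\infty(\R\setminus\{0\})$.

{\rm (i)} As $q\to\infty$, we have $\cE_q(\varphi,t)=o(\cN_q(t))$ uniformly in $0<t\le\lambda_q^{-\rho_*/2}$.

{\rm (ii)} If $r^\rho V(r\,\cdot)\to\V$ in ${\mathcal D}'(\R^2\setminus\{0\})$ as $r\to\infty$, then \eqref{LR} holds.
\end{theorem}

The second theorem needs more notation. For a compact self--adjoint operator $X$, let $\mu_1(X)\ge\mu_2(X)\ge\ldots$ be its positive eigenvalues, repeated according to multiplicity and completed by zeros if necessary. For $u>0$, such an operator $X$, and a real function $a$ on $\R^2$, set
$$
n_\pm(u;X):=\#\{j:\mu_j(\pm X)>u\},\qquad n_\pm(u;a):=\frac B{2\pi}\,|\{c:\pm a(c)>u\}|,
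$$
and $n:=n_++n_-$. The $q$th cluster is described by the compact operator $H_q:=(H-\lambda_q)\one_{(-B,B)}(H-\lambda_q)$, $q\ge1$. Its eigenvalues and their classical counterparts are
$$
\nu^\pm_{q,j}:=\mu_j(\pm H_q),\qquad
\alpha^\pm_{q,j}:=\inf\{u>0: n_\pm(u;a_q)\le j-\tfrac12\}.
$$
Finally, let
$$
w(r):=\int_0^1\jp{r\sigma}^{-\rho}d\sigma,\qquad
w_q:=w(R_q)\asymp\begin{cases}\lambda_q^{-\rho_*/2}&\text{if }\rho\ne1,\\ \lambda_q^{-1/2}\ln\lambda_q&\text{if }\rho=1,\end{cases}
\qquad q\to\infty .
$$

\begin{theorem}\label{th2}
Let $V\in\cS^{-\rho}$, $\rho>0$. There exist $N=N(\rho)\ge1$ and $q_0$ with the following properties.

{\rm (i)} Let $\varphi\in C^\infty(\R)$ with $\varphi'\in C_0^\infty(\R)$, and let $\delta>0$. If $q\ge q_0$, $t>0$, $\tau\in\R$, and the function $F(u):=\varphi(u/t-\tau)$ vanishes on $(-\delta t,\delta t)$, then
\begin{equation}\label{main}
\Big|\tr F(H_q)-\frac B{2\pi}\int_{\R^2}F(a_q(c))\,dc\Big|\le Cw_q\Big(1+\frac{w_q}t\Big)^N
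\end{equation}
with $C$ independent of $q,t,\tau$. In particular, for $\rho\ne1$ and $\varphi\in C_0^\infty(\R\setminus\{0\})$,
\begin{equation}\label{main2}
\cE_q(\varphi,\lambda_q^{-\rho_*/2})=O(\lambda_q^{-\rho_*/2}),\qquad q\to\infty .
\end{equation}

{\rm (ii)} We have $\sup_{j\ge1}|\nu^\pm_{q,j}-\alpha^\pm_{q,j}|=O(w_q^{1+1/N})$ as $q\to\infty$.
\end{theorem}

\begin{pr}\label{sharp}
For each $\rho\in(0,2]$ there exist $V\in\cS^{-\rho}$ and $\varphi\in C_0^\infty(\R\setminus\{0\})$ such that
$\limsup_{q\to\infty}\lambda_q^{\rho_*/2}\,\cE_q(\varphi,\lambda_q^{-\rho_*/2})>0$.
\end{pr}

Theorem \ref{th2} reduces questions about the clusters to questions about the function $a_q$. We give two applications. The first is the rate of convergence in \eqref{LR}.

\begin{cor}\label{two}
Assume \eqref{hom} with $\rho\in(0,1)$, let $\varphi\in C_0^\infty(\R\setminus\{0\})$, and set
$$
{\mathcal R}_q:=\tr\varphi(\lambda_q^{\rho/2}(H-\lambda_q))-\frac{\lambda_q}{2\pi B}\int_{\R^2}\varphi(B^\rho\vo(x))\,dx .
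$$
Then ${\mathcal R}_q=O(\lambda_q^{1-\varepsilon/2})$ if $\rho+\varepsilon<2$, and ${\mathcal R}_q=O(\lambda_q^{\rho/2}\ln\lambda_q)$ if $\rho+\varepsilon=2$. If $\rho+\varepsilon>2$, then
$$
\lim_{q\to\infty}\lambda_q^{-\rho/2}{\mathcal R}_q=\frac B{4\pi^2}\int_{\R^2}(V-\V)\,dx\int_{\Sp}\varphi'(B^\rho\vo(\omega))\,d\omega .
$$
\end{cor}

The second application is the border--line case. Write $\omega^\perp:=(-\omega_2,\omega_1)$.

\begin{theorem}\label{th3}
Assume \eqref{hom} with $\rho=1$. Set $g(\omega):=\V(\omega^\perp)+\V(-\omega^\perp)$ and $g_\pm:=\max\{0,\max_{\Sp}(\pm g)\}$.

{\rm (i)} As $q\to\infty$, the edges of the cluster satisfy
$$
\nu^\pm_{q,1}=\frac{Bg_\pm}{4\pi}\,\lambda_q^{-1/2}\ln\lambda_q+O(\lambda_q^{-1/2}).
$$
Moreover, uniformly in $1\le j\le\lambda_q$,
$$
\nu^\pm_{q,j}=\frac{Bg_\pm}{2\pi}\,\lambda_q^{-1/2}\ln\frac{\lambda_q}{j+\lambda_q^{1/2}}+O(\lambda_q^{-1/2}\ln\ln\lambda_q).
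$$

{\rm (ii)} Let $\V(x)=\gamma/|x|$ with $\gamma\ne0$. Define the renormalized Radon transform
$$
\tilde V(b,\omega):=\frac1{2\pi}\int_\R\Big(V(b\omega+u\omega^\perp)-\frac\gamma{|u|}\one_{\{|u|>1\}}\Big)du .
$$
Then for each $\varphi\in C_0^\infty(\R)$,
$$
\lim_{q\to\infty}\lambda_q^{-1/2}\tr\varphi\Big(\lambda_q^{1/2}(H-\lambda_q)-\frac{B\gamma}\pi\ln(4R_q)\Big)
=\frac1{2\pi}\int_\R\int_{\Sp}\varphi(B\tilde V(b,\omega))\,d\omega\,db .
$$
\end{theorem}

Some comments are in order.
\begin{itemize}
\item Theorem \ref{th1} (ii) applies to bounded $V=\V+o(|x|^{-\rho})$ with $\V$ homogeneous of order $-\rho$ and merely bounded on $\Sp$. It also applies to oscillating potentials, such as $\jp{x}^{-\rho}$ times a bounded periodic function. Part (i) needs no limit $\V$ at all.
\item For $\rho>1$ the formulas of \cite{prv} and \cite{lr} hold simultaneously, in different parts of the same cluster. The first concerns the scale $t=\lambda_q^{-1/2}$ and the second the scale $t=\lambda_q^{-\rho/2}$. Theorem \ref{th1} (i) covers both scales, those in between, and all smaller ones.
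\item It was suggested in \cite{lr} that the density for $\rho=1$ should differ from those for $\rho<1$ and $\rho>1$. In the bulk, \eqref{LR} in fact remains valid, although the limiting measure may have unbounded support. The new behaviour occurs near the edges and is described by Theorem \ref{th3}. That theorem and Proposition \ref{ell1} below also show that the bound $\|P_qVP_q\|=O(\lambda_q^{-1/2}\ln\lambda_q)$ is sharp, which was another question in \cite{lr}.
\item By Proposition \ref{sharp}, estimate \eqref{main2} is optimal in the class $\cS^{-\rho}$ for $\rho\in(0,1)\cup(1,2]$. For $\rho=1$ and $t=\lambda_q^{-1/2}$, estimate \eqref{main} is optimal up to a power of $\ln\lambda_q$. We do not prove optimality for $\rho>2$, and we do not claim that the exponent in Theorem \ref{th2} (ii) is the best possible.
\end{itemize}

\section{Auxiliary results}\label{s3}
A dilation transforms $H$ into $B$ times the operator with unit field and potential $B^{-1}V(B^{-1/2}\,\cdot)$. It changes $w_q$ and $\cN_q$ only by bounded factors, and a constant factor in $t$ can be absorbed into $\varphi$. So in Sections \ref{s3}--\ref{s5} we take $B=1$, and write $R=R_q=\sqrt{2q+1}$. The trace norm and the Hilbert--Schmidt norm are denoted by $\|\cdot\|_1$ and $\|\cdot\|_2$, and $\hat f$ is the unitary Fourier transform of $f$.

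\subsection{Weyl operators and the Landau projections}
Let $\Op(f)$ be the operator with Weyl symbol $f$; see \cite[Chapter 7]{ds} for the standard facts used below. On the phase space $\R^4$ introduce the coordinates
$$
c:=(x_1/2+\xi_2,\;x_2/2-\xi_1),\qquad y:=x-c .
$$
The pairs $(y_1,y_2)$ and $(c_2,c_1)$ are canonical, $dx\,d\xi=dc\,dy$, and $H_0=\Op(|y|^2)$. If $y_\theta$ is $y$ rotated clockwise by the angle $\theta$, then
\begin{equation}\label{egorov}
e^{i\theta H_0/2}\,\Op(f)\,e^{-i\theta H_0/2}=\Op(f(c,y_\theta)).
\end{equation}
Let ${\rm L}_q$ be the Laguerre polynomials, and set
$$
\Psi_q(y):=\frac{(-1)^q}\pi{\rm L}_q(2|y|^2)e^{-|y|^2},\qquad \ell_q(r):={\rm L}_q(r^2/2)e^{-r^2/4}.
$$
Then $\int e^{iy\cdot\zeta}\Psi_q(y)\,dy=\ell_q(|\zeta|)$ and $|\ell_q|\le1$. The metaplectic operator of the above change of variables identifies ${\rm Ran}\,P_q$ with $L^2(\R)$. Under this identification,
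\begin{equation}\label{compr}
P_q\Op(f)P_q\quad\text{has the Weyl symbol}\quad c\mapsto\int f(c,y)\Psi_q(y)\,dy .
\end{equation}
In particular, for bounded $V$ the Berezin--Toeplitz operator $T_q(V):=P_qVP_q$, acting in ${\rm Ran}\,P_q$, has the symbol $V*\Psi_q$ (see \cite[Section 2]{prv}).

We shall use the following elementary form of Hilb's formula.

\begin{lemma}\label{hilb}
We have $|\ell_q(r)-J_0(Rr)|\le r^3/(12R)$ for $r\ge0$. Consequently, for $h\in C_0^\infty((1/2,2))$,
\begin{equation}\label{equi}
\Big|\int h(|y|/R)\Psi_q(y)\,dy-h(1)\Big|\le CR^{-4}\|h\|_{C^6}.
\end{equation}
\end{lemma}
\begin{proof}
By the Laguerre and Bessel equations, $d(r):=\ell_q(r)-J_0(Rr)$ solves $d''+d'/r+R^2d=r^2\ell_q/4$ with $d(0)=d'(0)=0$. Hence $e:=(d'^2+R^2d^2)^{1/2}$ satisfies $(e^2)'\le e\,r^2/2$, which gives $e\le r^3/12$. Regard $h$ as a radial function on $\R^2$. The difference in \eqref{equi} equals $\frac1{2\pi}\int\hat h(\zeta)(\ell_q(|\zeta|/R)-J_0(|\zeta|))\,d\zeta$, and $|\hat h(\zeta)|\le C\|h\|_{C^6}\jp{\zeta}^{-6}$.
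\end{proof}

A {\em weight} is a bounded continuous function $m>0$ on $\R^4$ such that $m(z)\le C_0\jp{z-z'}^{N_0}m(z')$. The class $S(m)$ consists of the smooth $f$ for which all the seminorms $\sup|\partial^\beta f|/m$ are finite. In the next two lemmas, the constants and the number of seminorms involved depend on $m$ only through $C_0$ and $N_0$. Sums and integrals with positive coefficients preserve $C_0$ and $N_0$.

\begin{lemma}\label{comp}
Let $V\in\cS^{-\rho}$, $f\in S(1)$, $k\ge1$, and let $\partial_\xi^\alpha f\in S(m)$ for $|\alpha|=k$. Then
$$
V\Op(f)=\Op\Big(\sum_{|\alpha|<k}\frac{(i/2)^{|\alpha|}}{\alpha!}\,\partial^\alpha V\,\partial_\xi^\alpha f+r\Big),
\qquad r\in S(\jp{x}^{-\rho-k}m).
$$
Each seminorm of $r$ is bounded by a constant times a finite sum of seminorms of the $\partial^\alpha_\xi f$, $|\alpha|=k$, in $S(m)$.
\end{lemma}
\begin{proof}
The symbol of $V\Op(f)$ is the oscillatory integral
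$$
\pi^{-2}\iint e^{2iu\cdot\eta}\,V(x+u)f(x,\xi+\eta)\,du\,d\eta .
$$
Expand $V(x+u)$ by Taylor's formula, and integrate by parts to replace $u^\alpha$ by $(i/2)^{|\alpha|}\partial_\eta^\alpha$. The remainder is a linear combination of the integrals
$$
\int_0^1(1-\sigma)^{k-1}\iint e^{2iu\cdot\eta}(\partial^\alpha V)(x+\sigma u)(\partial_\xi^\alpha f)(x,\xi+\eta)\,du\,d\eta\,d\sigma,\qquad|\alpha|=k .
$$
Further integrations by parts produce arbitrary negative powers of $\jp{u}\jp{\eta}$. These absorb the shifts in the arguments of $\jp{x}^{-\rho-k}$ and $m$. The derivatives of $r$ are estimated in the same way.
\end{proof}

The next lemma converts bounds on symbols into bounds on trace norms. It rests on the well--known almost diagonalization of Weyl operators by coherent states (cf. \cite{gr}).

\begin{lemma}\label{fact}
Let $m$ be a weight such that $\bar m(|y|):=\int m(c,y)\,dc$ is finite and depends only on $|y|$. There is an operator $M$ satisfying
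$$
0\le M\le\sup m,\qquad \tr P_sMP_s\le C\bar m(R_s),\quad s=0,1,\ldots,
$$
such that for every $r\in S(m)$ we have $\Op(r)=M^{1/2}KM^{1/2}$, where $\|K\|$ is bounded by a constant times a finite sum of seminorms of $r$.
\end{lemma}
\begin{proof}
Let $\psi_z$, $z=(c,y)$, be the phase--space translates of $(2\pi)^{-1/2}e^{-|x|^2/4}$. Then $(2\pi)^{-2}\int\jp{\cdot,\psi_z}\psi_z\,dz=I$. Put $M:=(2\pi)^{-2}\int m(z)\jp{\cdot,\psi_z}\psi_z\,dz$.

The number $\jp{\Op(r)\psi_z,\psi_{z'}}$ is the integral of $r$ against a fixed Gaussian centred at $(z+z')/2$, multiplied by a plane wave whose frequency has length $|z-z'|$. Integration by parts bounds it by $C\jp{z-z'}^{-5}m(z)^{1/2}m(z')^{1/2}$. Expanding two vectors $\phi_1,\phi_2$ in the $\psi_z$ and applying the Schur test, we get
$$
|\jp{\Op(r)\phi_1,\phi_2}|\le C\|M^{1/2}\phi_1\|\,\|M^{1/2}\phi_2\|.
$$
This gives the factorization.

Next, $\|P_s\psi_z\|^2=e^{-|y|^2/2}(|y|^2/2)^s/s!$. Hence $\tr P_sMP_s=\frac1{2\pi}\int_0^\infty\bar m(v)\pi_s(v)\,dv$, with the probability density $\pi_s(v):=v^{2s+1}e^{-v^2/2}/(2^ss!)$. Since $-\pi_s'=(v-R_s)(1+R_s/v)\pi_s$, integration by parts gives
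$$
\int(v-R_s)^{2k+2}\pi_s\,dv\le(2k+1)\int(v-R_s)^{2k}\pi_s\,dv .
$$
So each moment of $\pi_s$ about $R_s$ is bounded uniformly in $s$. It remains to use $\bar m(v)\le C_0\jp{v-R_s}^{N_0}\bar m(R_s)$.
\end{proof}

Set $x_\theta:=c+y_\theta=x+(y_\theta-y)$ and $d_\theta:=2|\sin(\theta/2)|$. The map $(x,\xi)\mapsto x_\theta$ is linear with bounded coefficients, and
\begin{equation}\label{geom}
|x_\theta-x|=d_\theta|y|,\qquad\|\partial x_\theta/\partial\xi\|=d_\theta .
\end{equation}
Thus a $\xi$-derivative of $V(x_\theta)$ is small unless $x_\theta$ is far from $x$. This is the source of the gain in Theorem \ref{th2}. To quantify it, introduce the weights
$$
p_k:=\frac1{2\pi}\int_0^{2\pi}d_\theta^k\jp{x_\theta}^{-\rho-k}d\theta,\qquad k=0,1,2 .
$$

\begin{lemma}\label{wts}
We have $p_0\le w(|y|)$ and $p_1^2\le p_0p_2$. Moreover,
$$
\int\jp{x}^{-\rho-1}p_1\,dc\le Cw(|y|)^2,\qquad\int\jp{x}^{-\rho-2}p_2\,dc\le C|y|^{-2}w(|y|),
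$$
and both integrals depend only on $|y|$.
\end{lemma}
\begin{proof}
If $\vartheta$ is the angle between $c$ and $y_\theta$, then $|x_\theta|\ge|y||\sin\vartheta|$. This gives the bound on $p_0$, as in \cite{prv,lr}. Taking $x=0$ in it, we obtain
\begin{equation}\label{p00}
\frac1{2\pi}\int_0^{2\pi}\jp{d_\theta|y|}^{-\rho}d\theta\le w(|y|).
\end{equation}
The bound on $p_1^2$ is the Cauchy--Schwarz inequality.

By \eqref{geom}, the two integrals equal $\frac1{2\pi}\int d_\theta^kI_k(d_\theta|y|)\,d\theta$, $k=1,2$, where
$$
I_k(|u|):=\int\jp{x}^{-\rho-k}\jp{x+u}^{-\rho-k}dx .
$$
By symmetry it suffices to integrate over $|x|\le|x+u|$, where $|x+u|\ge\max\{|x|,|u|/2\}$. This yields $I_1(v)\le C\jp{v}^{-\rho}w(v)$ and $I_2(v)\le C\jp{v}^{-\rho-2}$. Now apply \eqref{p00} together with
$$
d_\theta w(d_\theta|y|)=\int_0^{d_\theta}\jp{|y|\sigma}^{-\rho}d\sigma\le2w(|y|),\qquad d_\theta^2\jp{d_\theta|y|}^{-2}\le|y|^{-2}.
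$$
\end{proof}

We also record that $w$ is decreasing, $w\le1$, $w(r/2)\le2w(r)$, and
\begin{equation}\label{wlow}
R^{-1}+R^{-\rho}\le Cw_q .
\end{equation}

\subsection{Estimates for Berezin--Toeplitz operators}
By \cite[Propositions 3.6 and 3.7]{lr},
\begin{equation}\label{known}
\|T_q(W)\|_1\le\frac1{2\pi}\|W\|_{L^1},\qquad\|T_q(\jp{\cdot}^{-\rho})\|\le Cw_q .
\end{equation}
For $\rho>1$ and $B_0>0$, \cite[Theorem 1.6 (i)]{prv} states that $\|P_q\jp{\cdot}^{-\rho}P_q\|\le CB\lambda_q^{-1/2}$ uniformly in $q$ and $B\ge B_0$. Take $B=r^2$ and rescale to the unit field. Combined with the bound on $p_0$, this gives, for each $r_0>0$,
\begin{equation}\label{scaled}
\|T_q(\jp{\cdot/r}^{-\rho})\|+\sup\Av(\jp{\cdot/r}^{-\rho})\le Cr/R,\qquad r\ge r_0,\quad\rho>1 .
\end{equation}

\begin{lemma}\label{disc}
For $r>0$, at most $16r(r+R)+1$ eigenvalues of $T_q(\one_{\{|x|\le r\}})$ exceed $2^{-8r(r+R)}$.
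\end{lemma}
\begin{proof}
In polar coordinates $(s,\vartheta)$, the space ${\rm Ran}\,P_q$ has an orthonormal basis $u_k(s)e^{ik\vartheta}/\sqrt{2\pi}$, $k\ge-q$. Here $u_k$ is real, $u_k\sim{\rm const}\cdot s^{|k|}$ at the origin, and
$$
(s\partial_s)^2u_k=\Theta u_k,\qquad\Theta:=(k-s^2/2)^2-R^2s^2 .
$$
The operator is diagonal in this basis, with eigenvalues $\int_0^ru_k^2\,s\,ds$. Let $|k|\ge8r(r+R)$. Then $\Theta\ge k^2/2$ on $(0,2r]$. The function $h:=su_k'/u_k$ starts from the value $|k|$ and solves $sh'=\Theta-h^2$, so it stays above $|k|/2$ on this interval. Hence $u_k(s)^2\le2^{-|k|}u_k(2s)^2$ for $s\le r$, and the eigenvalue is at most $2^{-|k|}$.
\end{proof}

For rough potentials the symbolic calculus is replaced by the next lemma. Its proof couples eigenvalues with points of the phase plane through coherent states. This device goes back to Berezin \cite{b}; see \cite{gp} for related uses of transport distances.

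\begin{lemma}\label{couple}
Let $W\in L^2\cap L^\infty$ be real, and let $u,\sigma>0$. Then
$$
n_\pm(u+\sigma;T_q(W))\le n_\pm(u;\Av(W))+CR^{-1}\sigma^{-2}\|W\|_{L^2}^2
$$
with an absolute constant $C$. The same holds with $T_q(W)$ and $\Av(W)$ interchanged.
\end{lemma}
\begin{proof}
Put $a:=\Av(W)$, and realize $T:=T_q(W)$ in $L^2(\R)$ by \eqref{compr}. Let $\{e_j\}$ be an orthonormal basis with $Te_j=\kappa_je_j$. Let $\phi_c$, $c\in\R^2$, be the standard coherent states in $L^2(\R)$. On the pairs $(j,c)$ consider the measure $d\Pi:=|\jp{e_j,\phi_c}|^2dc/2\pi$. Its marginals are the counting measure and $dc/2\pi$. By Chebyshev's inequality, it suffices to prove that
$$
\Delta:=\int|\kappa_j-a(c)|^2d\Pi\le CR^{-1}\|W\|^2_{L^2}.
$$
Since $\jp{T\phi_c,\phi_c}=(W*\Psi_q*\Psi_0)(c)$, Plancherel's theorem gives
$$
\Delta=\|T\|_2^2+\frac1{2\pi}\int\big(a^2-2a\jp{T\phi_c,\phi_c}\big)dc=\frac1{2\pi}\int|\hat W(\zeta)|^2\,\Xi(|\zeta|)\,d\zeta,
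$$
where
$$
\Xi(r):=(\ell_q(r)-J_0(Rr))^2+2\ell_q(r)J_0(Rr)(1-e^{-r^2/4}).
$$
Recall that $J_0(v)^2\le1/v$. For $r\le1$ this and Lemma \ref{hilb} yield $\Xi\le C/R$. For $r\ge1$ the same bound follows from $\sup_{v\ge1/2}e^{-v/2}|{\rm L}_q(v)|=O(q^{-1/4})$, which is contained in \cite[Theorem 8.91.2]{sz}.
\end{proof}

\subsection{The Schur--Feshbach reduction}
Write $P:=P_q$ and $Q:=I-P$.

\begin{lemma}\label{fesh}
Let $W=W^*$ be bounded, $WP$ compact, and $H_0+W$ unitarily equivalent to $H$. Suppose that for $|u|\le1$ the operator $D(u):=Q(H_0+W-\lambda_q-u)Q$ is boundedly invertible in ${\rm Ran}\,Q$, and
$$
-Z\le PWD(u)^{-1}QWP\le Z,
$$
where $Z$ is compact and $\|PWP\|+\|Z\|<1$. Then
$$
\mu_j(\pm PWP-Z)\le\nu^\pm_{q,j}\le\mu_j(\pm PWP+Z),\qquad j\ge1 .
$$
\end{lemma}
\begin{proof}
The compact operator $X(u):=PWP-PWD(u)^{-1}QWP$ in ${\rm Ran}\,P$ is norm continuous and non--increasing in $u$. Eliminating the $Q$-component of an eigenvector, we get
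$$
\dim{\rm Ker}(H-\lambda_q-u)=\dim{\rm Ker}(X(u)-u).
$$
The function $\mu_j(X(u))-u$ is continuous, strictly decreasing, non--negative at $0$, and negative at $1$. It therefore has a unique zero $u_j\in[0,1)$, and $u_1\ge u_2\ge\ldots$. For $u>0$ the above dimension equals $\#\{j:u_j=u\}$. Hence $\nu^+_{q,j}=u_j=\mu_j(X(u_j))$, and the min--max principle gives the claim. For the lower sign use $-X(-u)$.
\end{proof}

\section{Proof of Theorem \ref{th2} and Proposition \ref{sharp}}\label{s4}
In this section $V\in\cS^{-\rho}$, $T:=T_q(V)$, and $q$ is large.

\subsection{Passing from $H$ to $T_q(V)$}
\begin{pr}\label{ell1}
We have $\sum_{j\ge1}|\nu^\pm_{q,j}-\mu_j(\pm T)|\le Cw_q^2$.
\end{pr}
\begin{proof}
We perform one step of Weinstein's averaging \cite{w} (see also \cite{guw}), and estimate the error in trace norm. Let $V_\theta:=e^{i\theta H_0/2}Ve^{-i\theta H_0/2}=\Op(V(x_\theta))$. For a real $2\pi$-periodic function $\sigma$ with $|\sigma|\le1$ put $S_\sigma:=\int_0^{2\pi}\sigma(\theta)V_\theta\,d\theta$. Further, set
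$$
\jp{V}:=\frac1{2\pi}\int_0^{2\pi}V_\theta\,d\theta=\sum_sP_sVP_s,\qquad G:=(H_0-\lambda_q+i)^{-1}.
$$

{\em Step 1: commutators.} By \eqref{geom}, the first $\xi$-derivatives of the symbol of $S_\sigma$ are bounded in $S(p_1)$, uniformly in $\sigma$. Apply Lemma \ref{comp} with $k=1$ to $VS_\sigma$, and subtract the adjoint. The leading terms cancel, so the symbol of $[S_\sigma,V]$ is bounded in $S(\jp{x}^{-\rho-1}p_1)$. By Lemmas \ref{fact} and \ref{wts}, $[S_\sigma,V]=M^{1/2}KM^{1/2}$, where $\|K\|+\|M\|\le C$ and
$$
\|M^{1/2}G\|_2^2\le C\sum_{s\ge0}\frac{w_s^2}{1+(s-q)^2}\le C(w_q^2+q^{-1})\le Cw_q^2 .
$$
Here we split the sum at $s=q/2$ and used \eqref{wlow}. Therefore
\begin{equation}\label{comm}
\|G^*[S_\sigma,V]G\|_1\le Cw_q^2,\qquad\|[S_\sigma,V]G\|_2\le Cw_q .
\end{equation}
Conjugation by $e^{i\theta H_0/2}$ fixes $G$ and translates $\sigma$. So \eqref{comm} also holds for $[S_\sigma,V_\theta]$, and hence for $[S_\sigma,\jp{V}]$.

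{\em Step 2: conjugation.} Let $S:=S_\sigma$ with $\sigma(\theta)=(\theta-\pi)/4\pi$ on $[0,2\pi)$. The family $e^{i\theta H_0/2}Se^{-i\theta H_0/2}$ is strongly $C^1$, with derivative $(V-\jp{V})/2$ at $\theta=0$. Thus $S$ preserves ${\rm Dom}\,H_0$, and $i[H_0,S]=V-\jp{V}$. Differentiating $e^{iuS}(H_0+uV+(1-u)\jp{V})e^{-iuS}$ in $u$, we find that
$$
e^{iS}He^{-iS}=H_0+\jp{V}+E,\qquad E:=\int_0^1e^{iuS}\,i[S,uV+(1-u)\jp{V}]\,e^{-iuS}du .
$$
For $0\le u\le1$ we have $\|G^{-1}e^{-iuS}G\|\le1+\|[H_0,S]\|\le C$. So \eqref{comm} implies
\begin{equation}\label{E}
\|PEP\|_1\le Cw_q^2,\qquad\|EP\|_2\le\|EG\|_2\le Cw_q .
\end{equation}

{\em Step 3: eigenvalues.} We apply Lemma \ref{fesh} with $W=\jp{V}+E$. Let $D_1(u)$ be the operator $D(u)$ with $E$ omitted. On ${\rm Ran}\,P_s$ it equals $2(s-q)-u+T_s(V)$. By \eqref{known}, if $q$ is large then $\|T_s(V)\|\le|s-q|/2$ for all $s\ne q$. Hence $\|D_1(u)^{-1}\|\le2$ and $\|G^{-1}D_1(u)^{-1}\|\le6$. Since $\|EG\|\to0$, the operator $D(u)$ is invertible and $\|D(u)^{-1}\|\le4$.

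As $QWP=QEP$, we may take $Z=4PE^2P$. Put $Z':=Z+|PEP|$. Both $\nu^\pm_{q,j}$ and $\mu_j(\pm T)$ lie between $\mu_j(\pm T-Z')$ and $\mu_j(\pm T+Z')$. By Ky Fan's inequality, the lengths of these intervals add up to at most $2\,\tr Z'$. This is $O(w_q^2)$ by \eqref{E}.
\end{proof}

\subsection{Passing from $T_q(V)$ to $\Av(V)$}
\begin{pr}\label{func}
Estimate \eqref{main} holds with $T$ in place of $H_q$.
\end{pr}
\begin{proof}
The exponent $N$ may increase from line to line, but it depends only on $\rho$. Let $\cA:=\frac1{2\pi}\int_0^{2\pi}V(x_\theta)\,d\theta$. This is a function of $c$ and $|y|$, equal to $a_q(c)$ when $|y|=R$. Fix $\chi_0\in C_0^\infty((1/2,2))$ with $\chi_0(1)=1$, and set
$$
\chi:=\chi_0(|y|/R),\qquad f_s:=\chi e^{is\cA},\qquad U_s:=P\,\Op(f_s)P,\qquad s\in\R .
$$
By \eqref{egorov}, $\Op(f_s)$ commutes with $P$. By \eqref{compr} and \eqref{equi}, $U_0=\kappa_qP$ with a scalar $\kappa_q=1+O(R^{-4})$.

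{\em Step 1: approximation of $e^{isT}$.} For $|\alpha|\le2$, the function $\partial_\xi^\alpha\cA$ and all its derivatives are $O(p_{|\alpha|})$, by \eqref{geom}. The function $\partial_\xi^\alpha\chi$ and all its derivatives are $O(R^{-|\alpha|})$. On the support of $\chi$, Lemma \ref{wts} gives $p_0\le2w_q$ and $p_1^2\le2w_qp_2$. Hence, for $|\alpha|=2$ and any $\beta$,
\begin{align*}
|\partial^\beta\partial_\xi^\alpha f_s|&\le C_\beta(1+|s|w_q)^{|\beta|}\big(R^{-2}+|s|R^{-1}p_1+|s|p_2+s^2p_1^2\big)\one_{{\rm supp}\,\chi}\\
&\le C'_\beta(1+|s|w_q)^{|\beta|+2}\,m,
\end{align*}
where $m:=R^{-2}+w_q^{-1}p_2$. The constants $C_0,N_0$ of the weight $m$ do not depend on $q$. By Lemma \ref{wts}, $\int\jp{x}^{-\rho-2}m\,dc\le CR^{-2}$ for $|y|=R$. Lemma \ref{comp} with $k=2$ and Lemma \ref{fact} now give
$$
V\Op(f_s)=\Op\big(Vf_s+\tfrac i2\{f_s,V\}+r_s\big),\qquad\|P\,\Op(r_s)P\|_1\le CR^{-2}(1+|s|w_q)^N,
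$$
where $\{f_s,V\}=\nabla_\xi f_s\cdot\nabla V$ is the Poisson bracket.

The compression of an operator to ${\rm Ran}\,P$ does not change when its symbol is averaged over the flow $y\mapsto y_\theta$. This flow is symplectic and preserves $f_s$. So the average of $Vf_s$ is $\cA f_s$, and the average of $\{f_s,V\}$ is $\{f_s,\cA\}$. The latter vanishes because $\{|y|^2,\cA\}=0$. Thus $TU_s=-i\partial_sU_s+P\,\Op(r_s)P$, and Duhamel's formula in ${\rm Ran}\,P$ yields
\begin{equation}\label{duh}
\|U_s-\kappa_qe^{isT}\|_1\le CR^{-2}|s|(1+|s|w_q)^N .
\end{equation}

{\em Step 2: approximation of $F(T)$.} Since $F(0)=0$, we have
$$
F(u)=\frac1{\sqrt{2\pi}}\int\frac{e^{isu}-1}{is}\,\widehat{F'}(s)\,ds,\qquad|\widehat{F'}(s)|=|\widehat{\varphi'}(ts)| .
$$
Integrating \eqref{duh}, we obtain
\begin{equation}\label{fc}
\|P\,\Op(\chi F(\cA))P-\kappa_qF(T)\|_1\le CR^{-2}t^{-1}(1+w_q/t)^N .
\end{equation}

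{\em Step 3: the trace.} As $F$ vanishes on $(-\delta t,\delta t)$, the symbol $\chi F(\cA)$ is supported in $|c|\le2R+Ct^{-1/\rho}$. By \eqref{compr},
$$
\tr P\,\Op(\chi F(\cA))P=\int(\chi_0\Gamma)(|y|/R)\,\Psi_q(y)\,dy,
$$
where $\Gamma(r)$ is the value of $\frac1{2\pi}\int F(\cA)\,dc$ at $|y|=rR$. After the substitution $c=rRz$,
$$
\Gamma(r)=\frac{r^2R^2}{2\pi}\int F\Big(\frac1{2\pi}\int_{\Sp}V(rR(z+\omega))\,d\omega\Big)dz .
$$
Let $r\in[1/2,2]$. By \eqref{wlow}, the integrand vanishes for $|z|>C(1+w_q/t)^{1/\rho}$. Applying $(r\partial_r)^k$ to the inner integral replaces $V$ by $(x\cdot\nabla)^kV\in\cS^{-\rho}$, so the result is $O(w_q)$. Also $|F^{(k)}|\le C_kt^{-k}$. Therefore $\|\Gamma\|_{C^6[1/2,2]}\le CR^2(1+w_q/t)^N$, and \eqref{equi} gives
$$
|\tr P\,\Op(\chi F(\cA))P-\kappa_q\Gamma(1)|\le CR^{-2}(1+w_q/t)^N .
$$
Since $\Gamma(1)=\frac1{2\pi}\int F(a_q)\,dc$ and $R^{-2}\le Cw_q^2$, this estimate and \eqref{fc} prove the proposition.
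\end{proof}

By Proposition \ref{ell1}, $|\tr F(H_q)-\tr F(T)|\le Cw_q^2/t$. Together with Proposition \ref{func}, this proves Theorem \ref{th2} (i).

\subsection{Passing to individual eigenvalues}
Choose a non--decreasing $\varphi$ equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. Apply \eqref{main} to $\varphi$ and to its reflection, with $t=\sigma$. For $u\ge\sigma>0$ we get
\begin{equation}\label{count}
n_\pm(u+\sigma;X)\le n_\pm(u;Y)+Cw_q(1+w_q/\sigma)^N,
\end{equation}
where $(X,Y)$ is $(H_q,a_q)$ or $(a_q,H_q)$. By Proposition \ref{func}, the same holds with $T$ in place of $H_q$.

Take $\sigma=C_1w_q^{1+1/N}$ with $C_1$ large. Then the last term in \eqref{count} is smaller than $1/2$ for large $q$. The choice $u=\alpha^\pm_{q,j}+\sigma$ gives $n_\pm(\alpha^\pm_{q,j}+2\sigma;H_q)<j$, that is, $\nu^\pm_{q,j}\le\alpha^\pm_{q,j}+2\sigma$. The choice $u=\nu^\pm_{q,j}+\sigma$ gives $n_\pm(\nu^\pm_{q,j}+2\sigma;a_q)<j-1/2$, whence $\alpha^\pm_{q,j}\le\nu^\pm_{q,j}+2\sigma$. This proves Theorem \ref{th2} (ii).

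\subsection{Proof of Proposition \ref{sharp}}
Put $t:=R^{-\rho_*}$. We take $\varphi\ge0$, $\varphi\not\equiv0$, and a radial $V$ which agrees on an annulus $\Omega$ with an exactly solvable radial potential $V_0$. Let $\phi_k$ be normalized eigenfunctions of $H_0+V_0$ with distinct angular momenta $k$ and eigenvalues $\lambda_q+e_k$. In both examples below, $O(R^2)$ values of $k$ satisfy $e_k/t\in{\rm supp}\,\varphi$. For these $k$ we shall have
\begin{equation}\label{barrier}
(k/|x|-|x|/2)^2+V_0(x)-\lambda_q-e_k\ge R^2,\qquad x\notin\Omega',
\end{equation}
where $\Omega'\subset\Omega$ is an annulus at distance at least $1$ from $\R^2\setminus\Omega$.

For a radial cut--off $\eta$ supported outside $\Omega'$, the eigenvalue equation and \eqref{barrier} give
$$
\|\partial_{|x|}(\eta\phi_k)\|^2+R^2\|\eta\phi_k\|^2\le\|\phi_k\nabla\eta\|^2 .
$$
Iterating this with nested cut--offs, we see that $\phi_k$, truncated smoothly to $\Omega$, is a quasimode of $H$ with error $O(R^{-\infty})$. So $H$ has an eigenvalue $\lambda_q+e_k+O(R^{-\infty})$ in each of these angular momentum sectors. Since $\varphi\ge0$,
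\begin{equation}\label{lower}
\tr\varphi((H-\lambda_q)/t)\ge\sum_k\varphi(e_k/t)-O(R^{-\infty}).
\end{equation}

{\em The case $\rho<1$.} Choose a large $K$ and a smooth non--decreasing function $v$ on $(0,\infty)$ such that $v(r)=r^2/100-2$ on $[1,10]$ and $v(r)=-r^{-\rho}$ outside $(1/K,K)$. Let $q$ run through a sequence for which the annuli $R/K\le|x|\le KR$ are disjoint and lie in $|x|>2$. Put $V(x)=R^{-\rho}v(|x|/R)$ on these annuli, and $V(x)=-|x|^{-\rho}$ elsewhere in $|x|\ge1$. Extend $V$ to a smooth non--decreasing function of $|x|$. Then $V\in\cS^{-\rho}$. On $\Omega=\{R\le|x|\le10R\}$ it equals $V_0=\gamma|x|^2-2t$, where $\gamma:=t/(100R^2)$.

Let ${\rm supp}\,\varphi\subset(v(4),v(7))$. By monotonicity, $\varphi(a_q/t)$ vanishes unless $2R\le|c|\le9R$, and in that region $a_q=\gamma(|c|^2+R^2)-2t$. Hence
$$
\frac1{2\pi}\int\varphi(a_q/t)\,dc=\frac t{2\gamma}\int\varphi .
$$
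The operator $H_0+V_0$ is a harmonic oscillator minus the angular momentum and a constant. With $\beta:=\sqrt{1+4\gamma}$, it has the eigenvalues $\lambda_q+e_k$, where $e_k=(\beta-1)(\lambda_q+k)-2t$, $k\ge0$. The relevant $k$ lie in $[7R^2,24R^2]$, so \eqref{barrier} holds with $\Omega'=\{2R\le|x|\le9R\}$. By Poisson summation, the sum in \eqref{lower} is $\frac t{\beta-1}\int\varphi+O(R^{-\infty})$. Finally,
$$
\frac1{\beta-1}-\frac1{2\gamma}=\frac1{\beta+1}\to\frac12 .
$$
Thus $\limsup t^{-1}\cE_q(\varphi,t)\ge\frac12\int\varphi$.

{\em The case $1\le\rho\le2$.} Now $t=1/R$. Let $V>0$ be smooth, radial, and equal to $V_0=|x|^{-2}$ on $\Omega=\{|x|\ge1\}$. If $||c|-R|>1$, then $a_q(c)=1/\big||c|^2-R^2\big|$. If $||c|-R|\le1$, both sides of this formula are at least a positive constant times $t$. So if ${\rm supp}\,\varphi\subset(0,u_0)$ with $u_0$ small, then for large $q$
$$
\frac1{2\pi}\int\varphi(a_q/t)\,dc=R\int\varphi(u)u^{-2}du .
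$$
Adding $V_0$ replaces $k^2$ by $k^2+1$ in the centrifugal term. Hence $e_k=\sqrt{k^2+1}-|k|$ for $k\ge-q$, that is, $|k|=1/(2e_k)-e_k/2$. The relevant $k$ satisfy $R/(3u_0)\le|k|\le CR$, so \eqref{barrier} holds with $\Omega'=\{|x|\ge2\}$. By Poisson summation, the sum in \eqref{lower} equals
$$
\int\varphi(Ru)(u^{-2}+1)\,du+O(R^{-\infty})=R\int\varphi(u)u^{-2}du+t\int\varphi+O(R^{-\infty}).
$$
Thus $\liminf t^{-1}\cE_q(\varphi,t)\ge\int\varphi$. \qed

\section{Proof of Theorem \ref{th1}}\label{s5}
Now $V$ satisfies only \eqref{decay}. Fix an arbitrary sequence $t=t_q\in(0,R^{-\rho_*}]$, and write $\cN:=\cN_q(t)$. Define the length $L:=t^{-1/\rho}$ if $t\le R^{-\rho}$, and $L:=(Rt)^{-1/(\rho-1)}$ otherwise. Then $L\ge1$, the case $L<R$ occurs only for $\rho>1$, and
\begin{equation}\label{scales}
t=\frac{L^{1-\rho}}{\max\{L,R\}},\qquad\cN=L\max\{L,R\}\ge R .
\end{equation}
For part (i) we must show that $\cE_q(\varphi,t)=o(\cN)$. Passing to subsequences, we may assume that $L$ either tends to infinity or stays bounded.

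For operators or functions $X,Y$ and $\eta>0$, write $X\sim_\eta Y$ if
$$
n_\pm(u+\eta t;X)\le n_\pm(u;Y)+\eta\cN\qquad\text{for all }u>0,
$$
and the same holds with $X$ and $Y$ interchanged. Along a chain of such relations the parameters $\eta$ add up. By Weyl's inequality and its obvious analogue for functions, $n(\eta t;X-Y)\le\eta\cN$ implies $X\sim_\eta Y$.

\subsection{Passing to a potential supported in an annulus}
For $\delta\in(0,1)$ set $V^\delta:=V\one_{\{\delta L<|x|\le L/\delta\}}$.

\begin{lemma}\label{cut}
For each $\eta>0$ there exist $\delta$ and $C_\eta$ such that, for large $q$,
$$
n(\eta t;T_q(V-V^\delta))\le\eta\cN,\qquad n(\eta t;\Av(V-V^\delta))\le\eta\cN,
$$
$$
\|T_q(V^\delta)\|\le C_\eta t,\qquad n(\eta t;a_q)\le C_\eta\cN .
$$
\end{lemma}
\begin{proof}
Let $W_\kappa:=V\one_{\{|x|>\kappa L\}}$. If $L\ge R$, then $|W_\kappa|\le C\kappa^{-\rho}t$. If $L<R$, use $|W_\kappa|\le C(\kappa L)^{-\rho}\jp{x/\kappa L}^{-\rho}$ and \eqref{scaled}, which give the bound $C\kappa^{1-\rho}t$ for $T_q(W_\kappa)$ and $\Av(W_\kappa)$. In both cases
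$$
\|T_q(W_\kappa)\|+\sup|\Av(W_\kappa)|\le C(\kappa)\,t,\qquad C(\kappa)\to0\ \text{ as }\kappa\to\infty .
$$
Since $V^\delta=W_\delta-W_{1/\delta}$, this proves the third estimate. Take $\delta$ so small that $C(1/\delta)<\eta/2$.

The function $\Av(V\one_{\{|x|\le r\}})$ is supported in the set $||c|-R|\le r$, whose area is at most $4\pi r(r+R)$. With $r=L/\delta$ we obtain the fourth estimate. With $r=\delta L$ we have $\delta^2\cN\le r(r+R)\le2\delta\cN$, which gives the second estimate for small $\delta$.

Finally, by Lemma \ref{disc}, all but $64\delta\cN+2$ eigenvalues of $T_q(V\one_{\{|x|\le\delta L\}})$ have modulus at most $C2^{-8\delta^2\cN}$. This is $o(t)$, because $t\ge\cN^{-1-\rho}$ and $\cN\to\infty$. The first estimate follows.
\end{proof}

\subsection{Passing from $H$ to $T_q(V)$}
\begin{pr}\label{rough}
For each $\eta>0$ we have $H_q\sim_\eta T_q(V)$ for large $q$.
\end{pr}
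\begin{proof}
Write $V=\Lambda v\Lambda$, where $\Lambda:=\jp{x}^{-\rho/2}$ and $v$ is bounded. For $|u|\le1$ set
$$
K(u):=\sum_{s\ne q}(\lambda_s-\lambda_q-u)^{-1}\Lambda P_s\Lambda .
$$
Splitting the sum as in \cite{kp}, we have, for each $k\ge1$,
$$
\|K(u)\|\le\sum_{0<|s-q|\le k}\|T_s(\Lambda^2)\|+\frac1{2k}.
$$
So $\sup_u\|K(u)\|\to0$ as $q\to\infty$, by \eqref{known}. Take $W=V$ in Lemma \ref{fesh}. By the resolvent identity, $D(u)$ is invertible for large $q$, and $\Lambda D(u)^{-1}Q\Lambda=K(u)(I+vK(u))^{-1}$. Hence the lemma applies with $Z=\epsilon_qT_q(\Lambda^2)$, where $\epsilon_q\to0$. The first and third estimates of Lemma \ref{cut}, applied to the potential $\Lambda^2$, show that $n(\eta t;Z)\le\eta\cN$ for large $q$. Weyl's inequality completes the proof.
\end{proof}

\subsection{Passing from $T_q(V)$ to $\Av(V)$}
\begin{pr}\label{rough2}
For each $\eta>0$ we have $T_q(V)\sim_{3\eta}a_q$ for large $q$.
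\end{pr}
\begin{proof}
Suppose first that $L\to\infty$. By Lemma \ref{cut}, it suffices to show that $T_q(V^\delta)\sim_\eta\Av(V^\delta)$ for fixed $\delta$. We have $\|V^\delta\|_{L^2}^2\le C_\delta L^{2-2\rho}$. By \eqref{scales}, the error term in Lemma \ref{couple} with $\sigma=\eta t$ is therefore at most
$$
\frac{C_\delta L^{2-2\rho}}{R\eta^2t^2}=\frac{C_\delta\,\cN}{\eta^2\min\{L,R\}}=o(\cN).
$$

Suppose now that $L$ is bounded. Then $\rho>1$, $t\asymp R^{-1}\asymp w_q$, and $\cN\asymp R$. Given $\epsilon>0$, write $V=W+W'+V\one_{\{|x|>1/\epsilon\}}$ with $W\in C_0^\infty(\R^2)$ and $\|W'\|_{L^1}\le\epsilon$. By \eqref{scaled}, the last term contributes $O(\epsilon^{\rho-1}t)$ to $T_q(V)$ in norm and to $a_q$ uniformly. By \eqref{known} and Chebyshev's inequality,
$$
n(\eta t/2;T_q(W'))+n(\eta t/2;\Av(W'))\le C\epsilon\eta^{-1}\cN .
$$
So for small $\epsilon$ we have $T_q(V)\sim_\eta T_q(W)$ and $a_q\sim_\eta\Av(W)$. Finally, \eqref{count} for the smooth potential $W$, with $\sigma=\eta t/2$, gives $T_q(W)\sim_\eta\Av(W)$ for large $q$.
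\end{proof}

By Propositions \ref{rough} and \ref{rough2}, $H_q\sim_\eta a_q$ for every $\eta>0$ and all large $q$. Let $\varphi$ be supported in $0<u_1\le|u|\le u_2$. For large $q$,
$$
\cE_q(\varphi,t)=\sum_\pm\pm\int_{u_1}^{u_2}\varphi'(\pm u)\big(n_\pm(ut;H_q)-n_\pm(ut;a_q)\big)du .
$$
If $\eta<u_1/2$, the modulus of the difference in the integrand is at most
$$
n_\pm((u-\eta)t;a_q)-n_\pm((u+\eta)t;a_q)+\eta\cN .
$$
The integral of this over $[u_1,u_2]$ does not exceed $2\eta\,n(u_1t/2;a_q)+\eta u_2\cN$. By the last estimate of Lemma \ref{cut}, this is at most $C\eta\cN$, with $C$ independent of $\eta$. This proves Theorem \ref{th1} (i).

\subsection{Passing to the mean--value transform}
Let $B>0$ be arbitrary again, and put $U_r:=r^\rho V(r\,\cdot)$. Then $\lambda_q^{\rho/2}a_q(R_qx)=B^\rho\mathring U_{R_q}(x)$ and $BR_q^2=\lambda_q/B$. By part (i) with $t=\lambda_q^{-\rho/2}$, it remains to show that
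$$
\int\varphi(B^\rho\mathring U_r)\,dx\to\int\varphi(B^\rho\vo)\,dx,\qquad r\to\infty .
$$
We have $|U_r|\le C|x|^{-\rho}$, so $\V$ is a function obeying the same bound. All the integrands are thus bounded and supported in a fixed disc. It suffices to prove that $\mathring U_r\to\vo$ in measure.

Split $U_r-\V$ into its parts on $|x|<\delta$, on $\delta\le|x|\le1/\delta$, and on $|x|>1/\delta$. The mean--value transform of the first part is supported in a set of area $4\pi\delta$. That of the third part is $O(\delta^\rho)$. The middle part $h_r$ is uniformly bounded, has fixed compact support, and tends weakly to zero. So $\hat h_r$ is bounded in $L^2\cap L^\infty$ and tends to zero pointwise. Since $J_0$ vanishes at infinity,
$$
\|\mathring h_r\|_{L^2}=\|J_0(|\cdot|)\,\hat h_r\|_{L^2}\to0 .
$$
Letting $\delta\to0$, we obtain Theorem \ref{th1} (ii). \qed

\section{Proofs of Corollary \ref{two} and Theorem \ref{th3}}\label{s6}
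Here $B>0$ is arbitrary and $R=R_q=\lambda_q^{1/2}/B$.

\subsection{Proof of Corollary \ref{two}}
Put $W:=V-\V$ and
$$
\psi_q(c):=\int_0^1\varphi'\big(B^\rho\vo(c/R)+u\lambda_q^{\rho/2}\Av(W)(c)\big)\,du .
$$
We have $\lambda_q^{\rho/2}\Av(\V)(c)=B^\rho\vo(c/R)$. So \eqref{main2} and the symmetry of the operator $\Av$ give
$$
{\mathcal R}_q=\frac B{2\pi}\lambda_q^{\rho/2}\int W\,\Av(\psi_q)\,dx+O(\lambda_q^{-\rho/2}).
$$
The functions $\psi_q$ are uniformly bounded and supported in $|c|\le CR$. Hence the integral is $O\big(\int_{|x|\le(C+1)R}|W|\,dx\big)$, which proves the first two assertions.

Let $\rho+\varepsilon>2$, so that $W\in L^1$. For $\rho'\in(\rho,1)$ we have $|W|\le C|x|^{-\rho'}$ everywhere. Therefore $\lambda_q^{\rho/2}\sup|\Av(W)|=O(R^{\rho-\rho'})\to0$. Since $\vo$ is continuous for $\rho<1$, for each fixed $x$
$$
\Av(\psi_q)(x)\to\frac1{2\pi}\int_{\Sp}\varphi'(B^\rho\vo(\omega))\,d\omega .
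$$
Dominated convergence completes the proof. \qed

\subsection{Proof of Theorem \ref{th3}}
If $||c|-R|\ge R/2$, then $a_q(c)=O(1/R)$. Let $c=(R+b)\omega$ with $|b|\le R/2$. Parametrize the orbit by arc length:
$$
x(u):=\big(b+R-R\cos(u/R)\big)\omega+R\sin(u/R)\,\omega^\perp,\qquad|u|\le\pi R .
$$
Then $2\pi Ra_q(c)=\int V(x(u))\,du$, and
$$
|x(u)|^2=b^2+4R(R+b)\sin^2\frac u{2R}\asymp b^2+u^2,\qquad|x(u)-u\omega^\perp|\le|b|+\frac{u^2}{2R}.
$$
The range $|u|\le\jp{b}$ contributes $O(1)$ to the integral. For $|u|\ge\jp{b}$, \eqref{hom} and the smoothness of $\V$ give
$$
V(x(u))=\V(u\omega^\perp)+O(|u|^{-1-\varepsilon}+|b|u^{-2}+R^{-1}).
$$
Hence, uniformly in $|b|\le R/2$ and $\omega\in\Sp$,
\begin{equation}\label{log}
2\pi R\,a_q((R+b)\omega)=g(\omega)\ln(R/\jp{b})+O(1).
\end{equation}

(i) Since $w_q^{1+1/N}=o(1/R)$, Theorem \ref{th2} (ii) allows us to replace $\nu^\pm_{q,j}$ by $\alpha^\pm_{q,j}$. Let $1\le j\le\lambda_q$. For a small constant $\epsilon$, the annulus $|b|\le\epsilon j/R$ has area less than $\frac{2\pi}B(j-\frac12)$. Applying \eqref{log} outside this annulus, we obtain
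$$
2\pi R\,\alpha^\pm_{q,j}\le g_\pm\ln(R/\jp{j/R})+C .
$$

For the lower bound we may assume that $g_\pm=\pm g(\omega_0)>0$. Put $\beta:=C_1j(\ln R)/R$ with $C_1$ large. If $\beta\le R/2$, the set where $|b|\le\beta$ and $|\omega-\omega_0|\le1/\ln R$ has area greater than $2\pi j/B$. As $g$ is Lipschitz, \eqref{log} gives
$$
2\pi R\,\alpha^\pm_{q,j}\ge g_\pm\ln(R/\jp{\beta})-C .
$$
The two bounds differ by $O(1)$ for $j=1$, and by $O(\ln\ln R)$ in general. If $\beta>R/2$, the upper bound is itself $O(\ln\ln R)$, and it is enough that $\alpha^\pm_{q,j}\ge0$. It remains to note that $\ln(R/\jp{j/R})=\ln\big(\lambda_q/(j+\lambda_q^{1/2})\big)+O(1)$.

(ii) Put $\tau_q:=\frac{B\gamma}\pi\ln(4R)$ and $\varsigma(u):=2R|\sin(u/2R)|$. Then $\varsigma(u)\asymp|u|$, $\big||x(u)|-\varsigma(u)\big|\le|b|$, and
$$
\int_{1\le|u|\le\pi R}\frac{du}{\varsigma(u)}=2\ln\cot\frac1{4R}=2\ln(4R)+o(1).
$$
For fixed $b$ and $|u|\ge1$, the difference $V(x(u))-\gamma/\varsigma(u)$ is $O(|u|^{-1-\varepsilon}+u^{-2})$ uniformly in $R$. As $R\to\infty$, we have $x(u)\to b\omega+u\omega^\perp$ and $\varsigma(u)\to|u|$. So dominated convergence gives
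$$
\lambda_q^{1/2}a_q((R+b)\omega)-\tau_q\to B\tilde V(b,\omega).
$$
By \eqref{log}, the left--hand side equals $-\frac{B\gamma}\pi\ln\jp{b}+O(1)$. Thus, for large $q$, the function $\varphi(\lambda_q^{1/2}a_q-\tau_q)$ is supported in $|b|\le C$. Since $dc=(R+b)\,db\,d\omega$,
$$
\lambda_q^{-1/2}\,\frac B{2\pi}\int\varphi(\lambda_q^{1/2}a_q-\tau_q)\,dc\to\frac1{2\pi}\int_\R\int_{\Sp}\varphi(B\tilde V(b,\omega))\,d\omega\,db .
$$
Finally, $|\tau_q|\to\infty$ and $\lambda_q^{-1/2}\tau_q\to0$. So for large $q$ the trace in the statement equals $\tr F(H_q)$ with $t=\lambda_q^{-1/2}$ and $\tau=\tau_q$, and \eqref{main} applies. Its right--hand side is $O(\lambda_q^{-1/2}(\ln\lambda_q)^{N+1})$, which completes the proof. \qed

\end{document}
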